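\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\alg}{\mathtt{ChipDensity}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Finding Dense Subgraphs Locally by Adding Chips}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Andersen's theorem that dense subgraphs of a
bipartite graph can be found locally. Let $(S,T)$ be a subgraph with
density at least $2\theta$ and at most $K$ vertices on each side. From
every vertex of a set touching half of its edges, our algorithm finds a
subgraph with density at least $\theta/(8+4\ln K)$ on at most $2K^2$
vertices. It runs in time $O(\Delta K^2)$, where $\Delta$ is the maximum
degree. We replace the pruned power method by a process that adds one
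chip at a time to the vertices. The analysis rests on two short
estimates, and has no eigenvectors and no truncation errors.
\end{abstract}

\section{Introduction}

When a graph is too large to read, one would still like to find a dense
subgraph by exploring outward from a vertex of interest. For bipartite
graphs, a standard measure of density is that of Kannan and
Vinay~\cite{KV},
\[ d(S,T)=\frac{e(S,T)}{\sqrt{|S||T|}}. \]

Andersen~\cite[Theorems 1 and 2]{And07} proved that this measure has a
local approximation algorithm, in the following sense. The algorithm is
given a vertex $v$ and a target size $K$, and runs in time
$O(\Delta K^2)$. If $d(S,T)\ge2\theta$ and $K\ge\max(|S|,|T|)$, then for
every $v$ in a subset of $S$ touching half of the edges of $(S,T)$, it
returns a subgraph on $O(\Delta K^2)$ vertices with density at least
$\theta/(8\log_2 16\Delta K)$. His algorithm is a power iteration in
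which each vector is rounded and pruned. The proof bounds the norms of
these vectors from above, and bounds their projections on a Perron
eigenvector from below. An induction, with a schedule of pruning
thresholds, keeps the accumulated error smaller than the projection.

In this paper we prove the same theorem, with somewhat better bounds, by
means of a simpler algorithm. It has the same input, is deterministic,
allows edge weights, and is not told $\theta$. We put $K$ chips on $v$,
and give a vertex its $j$th new chip once its neighbors hold at least
$\alpha j$ chips. If no vertex qualifies, we halve $\alpha$. We stop
after at most $2K^2$ new chips.

The analysis has two parts. Since chips are never removed, the inequality
that earned a vertex its last chip still holds at the end. Summing it
over one level set gives a subgraph with density
$\Omega(\alpha/\log 2K)$. On the other hand, when $\alpha$ is halved, the
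opposite inequality holds at every vertex of the graph. Averaging it over
starting vertices shows that those for which $\alpha$ becomes small touch
at most half of the edges of $(S,T)$. Each part examines a run of the
process at a single moment, so there are no errors to follow through
time.

Section~\ref{S:prelim} fixes notation and discusses earlier work.
Section~\ref{S:process} introduces the chip process and proves the first
estimate. Section~\ref{S:main} contains the algorithm, the second
estimate, and the proof of the theorem. Section~\ref{S:more} adds two
refinements, on which nothing else depends.

\section{Preliminaries and Related Work}\label{S:prelim}

Throughout, $G$ is a bipartite graph with $n$ vertices, sides $L$ and
$R$, and positive edge weights. Its symmetric weighted adjacency matrix
is $A$, and each vertex has at most $\Delta$ neighbors. Vectors are row
vectors indexed by the vertices, and are compared entry by entry. We
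write $1_U$ for the indicator of $U$, and $\one$ for the all-ones vector.
For any two vertex sets, put $e(U,W)=\ip{1_UA}{1_W}$.

\begin{definition}
A \emph{subgraph} is a pair $(S,T)$ with $S\subseteq L$ and
$T\subseteq R$. Its \emph{density} is $d(S,T)=e(S,T)/\sqrt{|S||T|}$, or
$0$ if a side is empty. The two \emph{subgraphs between} arbitrary vertex
sets $U$ and $W$ are $(U\cap L,W\cap R)$ and $(W\cap L,U\cap R)$.
\end{definition}

If both subgraphs between $U$ and $W$ have density at most $\tau$, then
by Cauchy--Schwarz,
\begin{equation}\label{sides}
e(U,W)\le\tau\sqrt{|U\cap L||W\cap R|}+\tau\sqrt{|U\cap R||W\cap L|}
\le\tau\sqrt{|U||W|}.
\end{equation}

As in \cite{And07}, the graph is given by adjacency lists, and we count
one unit of time for an arithmetic operation, for taking the integer part
of a binary logarithm, or for accessing a value stored at a vertex.

\subsection{Related work}

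Kannan and Vinay~\cite{KV} approximate the maximum density within
$O(\log n)$ by rounding singular vectors, and Charikar~\cite{Cha} computes
it by linear programming. Both algorithms read the whole graph.

The local theorem of \cite{And07} has since been strengthened. The
journal version \cite{And10} has ratio $O(1+\log(\Delta/\theta))$.
Liu~\cite{Liu} obtains that ratio with output size $O(K^2)$, using
spectral analysis and majorization. (We follow the account of these two
results in \cite{KLLW}.) Kapralov, {\L}\k{a}cki, Lattanzi and
Weissenberg~\cite{KLLW} obtain a constant ratio in unweighted graphs,
with output size $O_\epsilon(K^{2+\epsilon})$ and time
$\widetilde O_\epsilon(K^{2+\epsilon}\min(\Delta,K^2))$. They also obtain
ratio $O(\log 2K)$ with output size $O(K^2)$ and $O(K^4)$ queries. They
keep the pruned power iteration, and add peeling, guesses for the
degrees, and weak-$\ell_p$ norms. Thus a ratio of order $\log K$ and an
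output of size $O(K^2)$ are already known. Our contribution is the
simpler proof, and we do not recover their constant ratio.

\subsection{Sources of the ideas}

Raising one coordinate at a time, until every residual is small, is the
idea behind the push algorithms for PageRank~\cite{ACL} and Katz
scores~\cite{BEGGL}. The chip process is an integer variant, which we run
even when the underlying Katz series diverges. Extracting a dense
subgraph from level sets at a logarithmic loss goes back to \cite{KV};
see also \cite{BL}. Lev~\cite{Lev} uses a harmonic sum over the levels of
an integer vector for this purpose, and records~\eqref{sides}. Our
stopping rule tests a weak-$\ell_2$ norm, and is related to the weak-norm
test of \cite{KLLW}. The weighted Cauchy--Schwarz step in
Lemma~\ref{L:blocked} is the classical Schur test~\cite{Schur}. The plan
of showing that the bad starting vertices form a sparse subgraph with $T$
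is Andersen's. No result from these papers is assumed below.

\section{The chip process}\label{S:process}

Fix a positive integer $K$ and a vertex $v$ that is not isolated. Let $w$
be the largest weight of an edge at $v$.

\begin{definition}
The \emph{chip process} maintains a threshold $\alpha$, initially $2Kw$,
and a vector $c$ of added chips, initially zero. Write
\[ x=K1_v+c,\qquad U_0=\{v\},\qquad
   U_i=\{u:c(u)\ge i\}\quad(i=1,2,\dots). \]
A vertex $u$ is \emph{eligible} if
\[ (xA)(u)\ge\alpha\,(c(u)+1). \]
In each step, the process adds $1$ to $c(u)$ for any one eligible vertex
$u$, or halves $\alpha$ if there is none. It stops as soon as
$h\sqrt{|U_h|}\ge K$ for some $h\ge1$.
\end{definition}

A chip adds one vertex to one of the sets $U_i$, so the \emph{stopping
level} $h$ is unique. The first step is a halving, since initially
$xA\le Kw\one$.

\begin{fact}\label{F:stop}
At all times $\alpha>w/2$, $c\le K\one$, and $|U_i|\le K^2$ for all $i$.
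The process stops after adding at most $2K^2$ chips.
\end{fact}

\begin{proof}
Before each step, $|U_i|<K^2/i^2$ for all $i\ge1$. So $|U_1|<K^2$, the
set $U_K$ is empty, and the number of added chips is
$\sum_{i\ge1}|U_i|<2K^2$. The neighbor $u$ joined to $v$ by an edge of
weight $w$ has $(xA)(u)\ge Kw\ge w(c(u)+1)$, so a threshold $\alpha\le w$
is never halved.
\end{proof}

The first estimate says that the final level sets contain a subgraph
whose density is comparable to the final threshold.

\begin{lemma}\label{L:dense}
When the process stops, some subgraph between $U_i$ and $U_h$, with
$0\le i\le K$, has density at least $\alpha/(2+\ln K)$.
\end{lemma}

\begin{proof}
We always have $xA\ge\alpha c$. Indeed, this holds at a vertex when it
receives a chip, and afterwards $xA$ can only rise and $\alpha$ can only
fall. Sum this inequality over $U_h$, and write
$x=K1_{U_0}+\sum_{i=1}^K1_{U_i}$, to get
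\begin{equation}\label{sum}
\alpha h|U_h|\le\ip{xA}{1_{U_h}}=K\,e(U_0,U_h)+\sum_{i=1}^Ke(U_i,U_h).
\end{equation}
The stopping rule gives $K\le h\sqrt{|U_h|}$, and
$i\sqrt{|U_i|}\le h\sqrt{|U_h|}$ for every $i\ge1$. If $\tau$ is the
largest of the densities in question, then \eqref{sides} yields
\[
\alpha h|U_h|\le\tau\sqrt{|U_h|}\Bigl(K+\sum_{i=1}^K\sqrt{|U_i|}\Bigr)
\le\tau h|U_h|\Bigl(1+\sum_{i=1}^K\frac1i\Bigr).
\]
Hence $\alpha\le\tau(2+\ln K)$.
\end{proof}

\section{Local approximation algorithm}\label{S:main}

The algorithm returns the subgraph supplied by Lemma~\ref{L:dense}. (If
$v$ is isolated, it returns the empty subgraph.)

\medskip\noindent
\framebox{\begin{minipage}{.95\textwidth}
$\alg(v,K)$\\
Input: a starting vertex $v$ and a positive integer $K$.
\begin{enumerate}
\item Run the chip process from $v$, and let $h$ be its stopping level.
\item Return the densest of the subgraphs between $U_i$ and $U_h$, for
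$0\le i\le K$.
\end{enumerate}
\end{minipage}}

\begin{theorem}\label{T:main}
Suppose $d(S,T)\ge2\theta>0$. There is a set $S_\theta\subseteq S$ for
which the following hold.
\begin{enumerate}
\item $e(S_\theta,T)\ge e(S,T)/2$.
\item For all $v\in S_\theta$ and $K\ge\max(|S|,|T|)$, the output $(X,Y)$
of $\alg(v,K)$ satisfies
\[ d(X,Y)\ge\frac{\theta}{8+4\ln K}\ge\frac{\theta}{8\log_2 16\Delta K}. \]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:time}
$\alg(v,K)$ takes time $O(\Delta K^2)$, and its output has at most $K^2$
vertices on each side.
\end{theorem}

One never needs $K>n$, so the density found is $\Omega(\theta/\log n)$.
The factor $1/2$ in the first property is omitted from the printed
statement of Theorem~1 in \cite{And07}. This is a misprint: the proof
there has the factor, and a large complete bipartite graph together with
a disjoint edge shows that some loss is necessary. We prove both theorems
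in Section~\ref{SS:proofs}.

\subsection{Lower bound on the threshold within a dense subgraph}

When the threshold is halved, the current vector $x$ certifies that no
vertex is eligible. The second estimate says that the vertices with such
a certificate at a low threshold cannot form one side of a small dense
subgraph.

\begin{definition}
For $\beta,k>0$, a vertex $v$ is \emph{$(\beta,k)$-blocked} if there is a
vector $x\ge0$ with $x(v)\ge k$ and $xA\le\beta(x+\one)$.
\end{definition}

\begin{lemma}\label{L:blocked}
Let $(B,T)$ be a subgraph with $|B|,|T|\le k$. If every vertex of $B$ is
$(\beta,k)$-blocked, then $d(B,T)\le2\beta$.
\end{lemma}

\begin{proof}
Assume both sides are nonempty, and put $d=d(B,T)$, so that
$e(B,T)\le dk$. Choose a vector as in the definition for each $v\in B$,
and let $z$ be their average. Then $zA\le\beta(z+\one)$, and
$z(v)\ge k/|B|\ge1$ for all $v\in B$. Therefore
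\begin{align*}
P&:=\sum_{v\in B,\,u\in T}A(v,u)\frac{z(v)}{z(u)+1}
 \le\sum_{u\in T}\frac{(zA)(u)}{z(u)+1}\le\beta|T|,\\
Q&:=\sum_{v\in B,\,u\in T}A(v,u)\frac{z(u)+1}{z(v)}
 \le\sum_{v\in B}\frac{(zA)(v)}{z(v)}+\frac{|B|}{k}\,e(B,T)
 \le(2\beta+d)|B|.
\end{align*}
By Cauchy--Schwarz, $e(B,T)^2\le PQ$. Dividing by $|B||T|$ gives
$d^2\le\beta(2\beta+d)$, that is, $(d-2\beta)(d+\beta)\le0$.
\end{proof}

\subsection{Analysis of the local algorithm}\label{SS:proofs}

\begin{proof}[{\bf Proof of Theorem~\ref{T:main}}]
Let $k=\max(|S|,|T|)$, let $B$ be the set of $(\theta/2,k)$-blocked
vertices of $S$, and let $S_\theta=S\setminus B$. By
Lemma~\ref{L:blocked},
\[ e(B,T)\le\theta\sqrt{|S||T|}\le e(S,T)/2, \]
which is the first property.

Now let $v\in S_\theta$ and $K\ge k$. The vertex $v$ is not isolated,
since otherwise $k1_v$ would show that it is blocked. Let $\alpha$ be the
final threshold. Just before the last halving, the threshold was
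$2\alpha$ and no vertex was eligible. At that moment
\[ xA\le2\alpha(c+\one)\le2\alpha(x+\one)
   \qquad\text{and}\qquad x(v)\ge k. \]
Since $v\notin B$, we must have $2\alpha>\theta/2$. Lemma~\ref{L:dense}
now gives the second property.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{T:time}}]
The size bound is in Fact~\ref{F:stop}, which also shows that the
threshold ranges over the values $\alpha_j=2Kw/2^j$ with
$0\le j<\log_2 4K$. Store the nonzero entries of $c$ and $xA$, the sizes
$|U_i|$, and a doubly linked list for each $\alpha_j$. Keep $u$ in the
list of the largest $\alpha_j\le\alpha$ at which it would be eligible, if
there is one. The eligible vertices then form the list of $\alpha$. A
halving occurs only when that list is empty, and moves no vertex. Adding
a chip at $u$ affects only $u$ and its neighbors, so it takes time
$O(\Delta)$. There are at most $2K^2$ chips.

For the output, scan the at most $\Delta K^2$ edges at $U_h$, and total
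their weights by the side and chip count of the other endpoint. Count the
vertices of $U_1$ in the same way. Suffix sums of these totals give all
the densities for $i\ge1$, and the edges at $v$ give those for $i=0$.
\end{proof}

\section{Two refinements}\label{S:more}

Andersen's algorithm has two further properties that are not in the
statements of \cite{And07}. It attains the ratio of \cite{And10}, and it
stays within $O(\log 2K)$ steps of $v$. Each can be obtained from the
arguments above. In this section $v\in S_\theta$ and
$K\ge\max(|S|,|T|)$.

\paragraph{The ratio in terms of the degree.}
Let $D$ be the maximum weighted degree, which is $\Delta$ in an
unweighted graph, and let $\tau\le D$ be the density returned by $\alg$.
Besides \eqref{sides}, we have $e(U_i,U_h)\le D\min(|U_i|,|U_h|)$. Since
$|U_i|\le(h/i)^2|U_h|$ for $i\ge1$, it follows that
\[ e(U_i,U_h)\le|U_h|\,f(i/h),
   \qquad\text{where } f(s)=\min(D,\ \tau/s,\ D/s^2). \]
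As $f$ is nonincreasing,
$\sum_{i\ge1}f(i/h)\le h\int_0^\infty f=h\tau(2+2\ln(D/\tau))$. So
\eqref{sum} gives $\theta/4<\alpha\le\tau(3+2\ln(D/\tau))$. For
$\rho=\theta/\tau$ this says $\rho<12+8\ln(D/\theta)+8\ln\rho$. Since
$8\ln\rho\le\rho/2+15$, the unchanged algorithm satisfies
\[ d(X,Y)\ge\frac{\theta}{54+16\ln(D/\theta)}. \]

\paragraph{The distance from the starting vertex.}
The output of $\alg$ lies in $U_0\cup U_1$, a connected set of at most
$K^2+1$ vertices containing $v$. To force a logarithmic radius, let
$r=\lceil\log_2K\rceil+2$, and run the process from $(v,0)$ on the pairs
$(u,t)$ with $0\le t\le r$. In place of $A$, use the matrix whose entry
from $(u,t)$ to $(u',t+1)$ is $A(u,u')$, and whose other entries are
zero. A chip at $(u,t)$ requires a walk of length $t$ from $v$ to $u$. So
the chips in each layer lie on one side of $G$, within distance $r$
of~$v$.

Return the densest subgraph formed by layer $t$ of some $U_i$ and layer
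$t+1$ of $U_h$. The proofs of \eqref{sides}, Fact~\ref{F:stop},
Lemma~\ref{L:dense} and Theorem~\ref{T:time} apply with layers in place
of sides. Just before the last halving, the layers $x_t$ of $x$ satisfy
$x_tA\le2\alpha(x_{t+1}+\one)$ for $t<r$, and $x_r\le K\one$. Hence
$y=\sum_{t<r}2^{-t}x_t$ has $y(v)\ge K$ and
\[ yA\le2\alpha\bigl(2y+(2^{1-r}K+2)\one\bigr)\le5\alpha(y+\one). \]
Since $v\in S_\theta$, we get $5\alpha>\theta/2$. The density returned is
therefore at least $\theta/(20+10\ln K)$, which still exceeds
$\theta/(8\log_2 16\Delta K)$.

\section{Conclusion}

Andersen's local approximation theorem follows from two inequalities for
one monotone process. The inequality $xA\ge\alpha c$ produces a dense
subgraph, and the inequality $xA\le2\alpha(x+\one)$ limits the set of bad
starting vertices. The only loss that is not a constant is the harmonic
sum in Lemma~\ref{L:dense}. It would be interesting to know whether a
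monotone process can also reach the constant ratio of \cite{KLLW}.

\end{document}
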